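\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title[Null controllability in perforated domains]
{Uniform null controllability of the heat equation in periodically
perforated planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Heat conduction is studied in a smooth bounded planar domain with an
$\e$-periodic array of insulating holes of size $\e$. The holes have
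arbitrary smooth shape, and the control acts on an arbitrary nonempty
open subset. For every time $T\le 1$ and all sufficiently small $\e$,
the temperature can be driven exactly to zero at a cost of at most
$e^{C/T}$, with $C$ independent of $\e$ and $T$. The controls of least
norm converge strongly to the control of least norm of the homogenized
equation. For planar media of this kind, this answers Zuazua's question
on uniform null controllability in perforated domains.

Two Carleman estimates are used. The first holds in every dimension, up
to the boundary, for wavelengths down to a fixed multiple of the period.
It gives uniformly bounded controls with a final error of order
$e^{-cT/\e^2}$. The second is planar and covers all shorter wavelengths.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Porous and perforated materials are usually described by homogenized
equations, in which the small cavities survive only through a few
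effective coefficients. For prediction this replacement is well
understood. For control it is more delicate. A source acting on a small
part of the material has to influence every mode of the microscopic
system, including the modes that oscillate at the scale of the cavities,
and the homogenized equation knows nothing about these.

For heat conduction the natural objective is \emph{null controllability},
that is, reaching the zero state exactly at a prescribed time. In a fixed
smooth domain this is possible from any open set and in any time, by the
theorems of Lebeau and Robbiano \cite{LR} and of Fursikov and Imanuvilov
\cite{FI}. The size of the control is estimated by carrying information
from the control region to the rest of the domain. In a perforated domain
these arguments lose a fixed factor in an exponent at each layer of
holes, and the resulting bound blows up with the number of holes.

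We consider the classical Neumann model of a perforated conductor. A fixed
domain $D\subset\R^n$ is deprived of an $\e$-periodic family $S_\e$ of
holes of size $\e$, and on the remaining set $D_\e$ we solve
\begin{equation}\label{heat}
\begin{cases}
\p_t y-\D y=f\,1_{\omega} & \text{in } D_\e\times(0,T),\\
\p_\nu y=0 & \text{on } \p S_\e\times(0,T),\\
y=0 & \text{on } \p D\times(0,T),\\
y(0)=y^0 & \text{in } D_\e .
\end{cases}
\end{equation}
The open set $\omega\subset D$ does not depend on $\e$. Precise
assumptions are given in \S\ref{s2}.

Whether null controllability in perforated domains is uniform in $\e$ is
one of the open problems in Zuazua's survey \cite{Zu}. We answer it for
\eqref{heat} in the plane. For $T\le1$ and all small $\e$ there is a
control with
\[
y(T)=0,\qquad \|f\|_{L^2}\le e^{C/T}\|y^0\|_{L^2},
\]
and the optimal controls converge to the optimal control of the
homogenized equation (Theorems \ref{main} and \ref{limit}). The holes need
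not be small relative to the period, convex or symmetric. No geometric
condition is imposed on $\omega$, and there is no waiting time. In
dimension $n\ge3$ we obtain the same bound on $f$ with a final state of
order $e^{-cT/\e^2}$ (Theorem \ref{alln}). The exact problem in those
dimensions is not settled here.

The main planar difficulty can be described simply. In a Carleman
estimate for the gradient, every hole contributes its total curvature
$2\pi$ with the unfavorable sign. Paying for this by convexity of the
weight costs $e^{C/\e^2}$, which the dissipation $e^{-cT/\e^2}$
compensates only when $T$ is large. However, the temperature has a maximum
and a minimum on the boundary of each hole, and by the Neumann condition
its gradient vanishes there. Each boundary zero is worth $\pi$. A weight
adapted to such zeros cancels the curvature on average, and reduces the
cost to $e^{\kappa/\e^2}$ with $\kappa$ as small as we please.

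Controllability in perforated domains was studied by Cioranescu and Donato
\cite{CD} for the wave equation. For parabolic equations with holes of
size $\e$, Donato and Nabil \cite{DN} proved that \emph{approximate}
controls, for a fixed tolerance, converge to those of the homogenized
problem. To our knowledge this is the strongest earlier result for
\eqref{heat}. For oscillating coefficients without holes, uniform null
controllability in one space dimension is due to L\'opez and Zuazua
\cite{LZ}; see also Alessandrini and Escauriaza \cite{AE}. Tebou \cite{Te}
treated oscillating densities in several dimensions with the help of an
additional vanishing control, and Lin and Shen \cite{LS} controlled the
low frequencies of waves. Propagation of smallness in periodic media was
studied by Kenig and Zhu \cite{KZ} and by Armstrong, Kuusi and Smart
\cite{AKS}, whose interior estimates also reach wavelengths comparable to
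the period.

Several ideas are borrowed. The plan of combining a uniform low-frequency
estimate, dissipation and a rough high-frequency estimate is that of
\cite{LZ}. We carry it out with the elliptic extension of \cite{LR} and a
form of Miller's iteration \cite{Mi}. The low-frequency estimate joins
H\"ormander's commutator argument \cite{Ho} with Bloch waves \cite{CV}.
Singular weights for $\bar\p$ were used by Donnelly and Fefferman
\cite{DF}, and Burq \cite{Bu} used several weights to get around critical
points. Lower bounds on the decay of harmonic functions in a perforated
plane, under a sign condition near the holes, are central in the work of
Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN}.

The setting is fixed in \S\ref{s2}. In \S\ref{s3} the problem is reduced
to a family of interpolation inequalities, and \S\ref{s4} collects facts
about the periodic cell. Low frequencies are treated in \S\ref{s5} and
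high frequencies in \S\ref{s6}. The main theorems are proved in
\S\ref{s7}.

\section{Problem formulation}\label{s2}

Let $D\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth
boundary, and let $Y=[0,1]^n$. Let $S\Subset(0,1)^n$ be an open set with
smooth boundary such that $\R^n\setminus\overline S$ is connected. It may
have several components. Put
\[
Y^*=Y\setminus\overline S,\qquad \vartheta=|Y^*|,\qquad
E=\R^n\setminus\bigcup_{k\in\Z^n}(k+\overline S).
\]
Let $S_\e$ be the union of the sets $\e(k+\overline S)$ over those $k$ for
which $\e(k+Y)\subset D$, and let $D_\e=D\setminus S_\e$. For a nonempty
open set $\omega\subset D$ we write $\omega_\e=\omega\cap D_\e$. A tilde
denotes extension by zero, and $\|\cdot\|$ is the $L^2$ norm on the
perforated set under consideration. The exterior normal $\nu$ points into
the holes. Unless otherwise stated, positive constants $C,c$ depend only
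on $D$, $S$ and $\omega$.

Let $L_\e$ be the self-adjoint operator $-\D$ in $L^2(D_\e)$ with the
boundary conditions in \eqref{heat}. For $u(t)=e^{-tL_\e}u_0$ set
\[
O(t)=\|u\|_{L^2(\omega_\e\times(0,t))}.
\]
By the usual duality argument \cite{Zu}, an inequality
\begin{equation}\label{obs}
\|u(T)\|\le M\,O(T)+\delta\|u_0\|\qquad\text{for all }u_0\in L^2(D_\e)
\end{equation}
gives, for each $y^0$, a control in \eqref{heat} with
$\|f\|_{L^2(\omega_\e\times(0,T))}\le M\|y^0\|$ and
$\|y(T)\|\le\delta\|y^0\|$. It suffices to consider real $u_0$.

Let $\chi_j$ be the periodic function of mean zero for which $y_j+\chi_j(y)$
is harmonic in $E$ with zero normal derivative on $\p E$. The symmetric
positive definite matrix $A$ is defined by
\[
\vartheta Ae_j=\int_{Y^*}(e_j+\nabla\chi_j)\,dy ,
\]
and $L_0=-\dv A\nabla$ is taken in $D$ with the Dirichlet condition. We
recall two classical results.

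\begin{lemma}\label{ext}{\rm(\textbf{Cioranescu--Saint Jean Paulin} \cite{CS})}
There is a linear operator $\mathcal E$ which extends functions into the
holes, cell by cell, and satisfies on each cell
\[
\|\mathcal Ev\|_{L^2}\le C\|v\|_{L^2},\qquad
\|\nabla\mathcal Ev\|_{L^2}\le C\|\nabla v\|_{L^2},
\]
with $C$ independent of the size of the cell. If $v_\e\in L^2(D_\e)$ and
$\tilde v_\e\rightharpoonup\vartheta v$ in $L^2(D)$, then
$\|(1+L_\e)^{-1}v_\e-(1+L_0)^{-1}v\|_{L^2(D_\e)}\to0$.
\end{lemma}

In particular $L_\e\ge c$. Approximating $e^{-t\lambda}$ uniformly by
polynomials in $(1+\lambda)^{-1}$ without constant term, we get, under the
same hypothesis,
\begin{equation}\label{semi}
\|e^{-tL_\e}v_\e-e^{-tL_0}v\|_{L^2(D_\e)}\to0\qquad\text{for each }t>0 .
\end{equation}
Fix open balls $\omega_0\Subset\omega_1\Subset\omega$.

\begin{lemma}\label{psi}{\rm(\textbf{Fursikov--Imanuvilov} \cite{FI})}
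There is $\psi\in C^\infty(\overline D)$ with $\psi>0$ in $D$, $\psi=0$ on
$\p D$, and $\nabla\psi\ne0$ on $\overline D\setminus\omega_0$.
\end{lemma}

\section{Basic properties of the microscopic semigroup}\label{s3}

This section reduces \eqref{obs} to estimates at one frequency scale at a
time. We write $L=L_\e$.

\begin{lemma}\label{time}
There is an absolute constant $\theta\in(0,1)$ such that, if $\|u_0\|=1$
and $0<t\le1$, then $v=u(t/2)$ satisfies, for all $k\ge0$,
\[
\|L^kv\|\le k!\,(2/t)^k,\qquad
\|L^kv\|_{L^2(\omega_\e)}\le 4e^{1/t}\,k!\,(8/t)^k\,O(t)^\theta .
\]
\end{lemma}

\begin{proof}
The first bound follows from the spectral theorem. The function
$I(z)=\int_0^z1_{\omega}e^{-z'L}u_0\,dz'$ is holomorphic in the disc
$|z-t/2|<t/2$. Its norm is at most $t$ there, and at most $\sqrt t\,O(t)$
on the real diameter. The two-constants theorem in the two half discs
gives $\|I(z)\|\le t(O(t)/\sqrt t)^\theta$ for $|z-t/2|\le t/4$. Now apply
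Cauchy's estimate to $I^{(k+1)}(t/2)$.
\end{proof}

\begin{defn}\label{adm}
Let $N\ge1$, $\Lambda>0$ and $B\ge1$. The pair $(N,\Lambda)$ is
$B$-admissible if, whenever $\|u_0\|=1$ and $0<t\le1$,
\[
\|u(t)\|\le e^{B(N+1/t)}\big(O(t)^\theta+e^{-t\Lambda/B}\big).
\]
\end{defn}

Informally, eigenvalues up to $\Lambda$ are observed at the price
$e^{BN}$. At high frequencies we shall use the following criterion.

\begin{lemma}\label{crit}
Let $1\le\Lambda\le N^2$. Suppose that a norm $\|\cdot\|_\circ$ on
$\bigcap_k\operatorname{Dom}(L^k)$ satisfies
\begin{gather*}
e^{-C_1N}\|v\|\le\|v\|_\circ\le e^{C_1N}\|v\|_{H^1(D_\e)},\\
\|v\|_\circ\le\Lambda^{-1}\|Lv\|_\circ
+e^{C_1N}\|v\|_{H^1(\omega_1\cap D_\e)} .
\end{gather*}
Then $(N,\Lambda)$ is $B$-admissible, with $B$ depending only on $C_1$,
$D$, $S$ and $\omega$.
\end{lemma}

\begin{proof}
We have $\|v\|_{H^1}\le C\|Lv\|$, and Caccioppoli's inequality gives
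$\|v\|_{H^1(\omega_1\cap D_\e)}\le
C\|v\|_{L^2(\omega_\e)}+C\|Lv\|_{L^2(\omega_\e)}$. Let $v=u(t/2)$ and
$m=\lfloor t\Lambda/24\rfloor$. We may assume $m\ge1$, since
$\|u(t)\|\le1$. Using the hypothesis $m-1$ times we obtain
\[
\|u(t)\|\le\|v\|\le C\Lambda e^{2C_1N}\Big(\Lambda^{-m}\|L^mv\|
+\sum_{k\le m}\Lambda^{-k}\|L^kv\|_{L^2(\omega_\e)}\Big).
\]
Since $k!\,(8/t\Lambda)^k\le3^{-k}$ for $k\le m$, the assertion follows
from Lemma \ref{time}.
\end{proof}

\begin{prop}\label{iter}{\rm(\textbf{Iteration over scales})}
For every $B$ there are $C_B$ and $\varrho\in(1,2]$ with the following
property. Let $N_0\ge1$ and $N_j=\varrho^jN_0$. If the pairs
$(N_j,\Lambda_j)$, $0\le j\le J$, are $B$-admissible and
\begin{equation}\label{budget}
C_B\sum_{j=0}^J\Big(\frac1{N_j}+\frac{N_j}{\Lambda_j}\Big)\le T\le1,
\end{equation}
then $\|u(T)\|\le e^{C_BN_0}O(T)+e^{-N_J}\|u_0\|$.
\end{prop}

\begin{proof}
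Let $t_j=N_j^{-1}+B(2B+2)N_j/\Lambda_j$, so that $\sum t_j\le T$ if $C_B$
is large. Use Definition \ref{adm} at time $t_j$, together with
$O^\theta\le\delta+\delta^{1-1/\theta}O$ for $\delta=e^{-(2B+2)N_j}$. By
homogeneity, for all $u_0$,
\[
\|u(t_j)\|\le e^{B'N_j}O(t_j)+e^{-N_j}\|u_0\|,
\]
where $B'$ depends only on $B$. Apply this on consecutive intervals of
lengths $t_0,t_1,\dots,t_J$, going backward from $T$. This gives
\[
\|u(T)\|\le O(T)\sum_{j=0}^J\exp\Big(B'N_j-\sum_{i<j}N_i\Big)
+e^{-N_J}\|u_0\| .
\]
For $\varrho=1+(B'+1)^{-1}$ the exponent equals $(B'+1)N_0-N_j$, and the
proposition follows.
\end{proof}

\section{Bloch waves and some preliminary results}\label{s4}

We need the bottom Bloch wave for small complex quasimomenta; compare
\cite{CV}. Dot products of complex vectors are bilinear.

\begin{lemma}\label{bloch}
For $\zeta$ near $0\in\C^n$ there are $\lambda(\zeta)\in\C$ and a periodic
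$\varphi(\cdot,\zeta)\in C^2(\overline E)$, holomorphic in $\zeta$, such
that $w=e^{-i\zeta\cdot y}\varphi(y,\zeta)$ solves
$-\D w=\lambda(\zeta)w$ in $E$ and $\p_\nu w=0$ on $\p E$. Moreover
\[
\lambda(\zeta)=A\zeta\cdot\zeta+O(|\zeta|^3),\qquad
\varphi=1-i\chi_j\zeta_j-\chi_{jl}\zeta_j\zeta_l+O(|\zeta|^3),
\]
with smooth real periodic $\chi_{jl}$. If $P$ is a polynomial of degree at
most two, then $P+\chi_j\p_jP+\chi_{jl}\p_{jl}P$ has Laplacian
$A:\nabla^2P$ in $E$ and zero normal derivative on $\p E$.
\end{lemma}

\begin{proof}
Normalize $\varphi$ to have mean one. At $\zeta=0$, $\varphi=1$,
$\lambda=0$, the linearization of the problem is
$(\dot\varphi,\dot\lambda)\mapsto(-\D\dot\varphi-\dot\lambda,\p_\nu\dot\varphi)$,
with $\dot\varphi$ of mean zero. It is invertible in periodic H\"older
spaces because $E$ is connected. So the holomorphic implicit function
theorem applies, and the solution is real for imaginary $\zeta$. The terms
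of first order give $\nabla\lambda(0)=0$ and the problem for $\chi_j$.
Write the quadratic part of $\lambda$ as $a_{jl}\zeta_j\zeta_l$. The terms
of second order give, after symmetrization in $j,l$,
\[
\D\chi_{jl}+2\p_j\chi_l+\delta_{jl}=a_{jl},\qquad
\p_\nu\chi_{jl}=-\chi_l\nu_j .
\]
Integration over $Y^*$ shows that $a=A$, and the same equations give the
last assertion.
\end{proof}

For the rest of this section $n=2$, and $\R^2$ is identified with $\C$.
From now on a \emph{hole} is a component of one of the sets $k+S$. It is
bounded by a smooth Jordan curve $\Gamma$. Let $\mathsf z$ be a conformal
map of the exterior of $\Gamma$ onto $\{|z|>1\}$ fixing $\infty$; it is
smooth up to $\Gamma$, with nonzero derivative. Fix $r_*>1$ so close to
$1$ that the \emph{collars}
$\mathcal C_\Gamma=\{1\le|\mathsf z|\le r_*^3\}$ are disjoint, meet no
other hole, and lie in the interior of their cells.

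Let $\mathbf t=i\nu$ be the unit tangent. For a real function $u$ and
$F=\p_1u-i\p_2u$,
\begin{equation}\label{cr}
2\bar\p F=\D u,\qquad F\mathbf t=\p_{\mathbf t}u+i\p_\nu u .
\end{equation}
If $F=w\,\mathsf z'/(i\mathsf z)$ in a collar, then $F\mathbf t$ is real on
$\Gamma$ exactly when $w$ is. The next lemma is an index count of a
familiar kind \cite{AM}.

\begin{lemma}\label{tips}
For $e\in\R^2\setminus\{0\}$, the function
$\phi_e=\sum_je_j(y_j+\chi_j)$ has exactly two critical points on the
boundary of each hole and no others in $\overline E$. They are
nondegenerate.
\end{lemma}

\begin{proof}
The function $F=\p_1\phi_e-i\p_2\phi_e$ is periodic, holomorphic and not
identically zero. In a collar, the corresponding $w$ extends
holomorphically across $|z|=1$ by reflection. It is real on the circle, so
it has an even number $2n_\Gamma$ of zeros there, counted with
multiplicity. The maximum and the minimum of $\phi_e|_\Gamma$ give two
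distinct zeros. By the reflection symmetry, $w$ has winding number
$n_\Gamma$ on a slightly larger circle. Hence $F$ has winding number
$n_\Gamma-1$ around the hole. By the argument principle on the torus, the
number of interior zeros of $F$ in a period is $-\sum_\Gamma(n_\Gamma-1)$.
Thus every $n_\Gamma$ equals $1$, and there are no interior zeros.
\end{proof}

\section{Low frequencies}\label{s5}

In this section $n\ge2$ is arbitrary. We prove a Carleman estimate for
$L_\e-\p_s^2$ in $D_\e\times\R$, with a large parameter $\tau$ that is
allowed to be as large as a small multiple of $1/\e$. Put $\mu=\tau\e$ and
\begin{gather*}
\Phi(x,s)=h(\psi(x))-\frac{\tau s^2}{2s_0},\qquad
h(r)=\tau e^{\gamma r}-(1+\tau r)^{1/2},\\
q=\tau^{-1}+(1+\tau\psi)^{-3/2}.
\end{gather*}
Here $\gamma\ge2$ is fixed below, $M=\max e^{\gamma\psi}$ and
$s_0=8(M+3)$. The square root makes the weight strongly convex within a
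few wavelengths of $\p D$, where periodicity is lost.

We work in the variable $X=\tau(x,s)$, in which the holes have period
$\mu$. Derivatives and norms refer to $X$, except that $\nabla\psi$ means
$\nabla_x\psi$. For $|s|\le2s_0$,
\begin{equation}\label{sym}
|\nabla\Phi|\le C,\qquad|\nabla^2\Phi|\le Cq,\qquad
|\nabla^3\Phi|+|\nabla q|\le Cq^{5/3}.
\end{equation}
Let $K$ be the set where $x\in\overline D\setminus\omega_0$ and
$|s|\le s_0$. Put $\mathbf A=A\oplus1$ and
$p_0(\zeta)=\mathbf A\zeta\cdot\zeta$. We claim that for $\gamma$ large, on
$K$,
\begin{equation}\label{horm}
\nabla^2\Phi\,\nabla p_0(\zeta)\cdot\overline{\nabla p_0(\zeta)}\ge cq
\quad\text{if }\zeta=k+i\nabla\Phi,\ k\in\R^{n+1},\ |p_0(\zeta)|\le1 .
\end{equation}
Indeed, let $m=h'(\psi)/\tau\ge1$. With constants independent of $\gamma$
we have $|\zeta|\le Cm$, $|(\nabla\psi,0)\cdot\mathbf A\zeta|\ge cm$ and
$\nabla^2\Phi=\tau^{-2}h''\,\nabla\psi\otimes\nabla\psi+O(m/\tau)$. So the
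left side is at least $m^2(c\tau^{-2}h''-Cm/\tau)$. The claim follows from
$h''\ge\gamma\tau m$ and $\tau^{-2}h''\ge q/4$. We fix such a $\gamma$.

Let $V$ be the space of $H^1$ functions on $\tau(D_\e\times\R)$ that vanish
on $\tau(\p D\times\R)$. For real $z\in V$ supported in $\{|s|\le2s_0\}$
define
\[
a(z,w)=\int(\nabla z-z\nabla\Phi)\cdot(\nabla w+w\nabla\Phi),\qquad
\|z\|_*=\sup_{w\in V,\ \|w\|_{H^1}\le1}|a(z,w)| .
\]
The choices $w=z$ and $w=qz$ give
\begin{equation}\label{gard}
\|\nabla z\|\le C(\|z\|+\|z\|_*),\qquad
\|q^{1/2}\nabla z\|\le C(\|q^{1/2}z\|+\|z\|_*).
\end{equation}
The Carleman estimate we seek is
\begin{equation}\label{carl}
\|q^{1/2}z\|\le C_0\|z\|_* .
\end{equation}
We first prove it locally.

\begin{lemma}\label{int}{\rm(\textbf{Away from the boundary})}
There are $C_0,q_1,\mu_1>0$ such that \eqref{carl} holds whenever
$\mu\le\mu_1$, $X_0\in K$, $q_0:=q(X_0)\le q_1$, and $z$ is supported in the
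ball of center $X_0$ and radius $\ell=2q_0^{-5/9}$.
\end{lemma}

\begin{proof}
By \eqref{sym}, $q^{-2/3}$ is uniformly Lipschitz. Also
$1+\tau\psi\ge q^{-2/3}$ and $\tau\ge q^{-1}$. So for $q_1$ small, $q$ is
comparable to $q_0$ in $B(X_0,2\ell)$, this ball lies in $\{|s|\le2s_0\}$,
and the medium is exactly periodic in it. We take $X_0$ as the origin,
translating the periodic functions accordingly.

\emph{Step 1: bounded frequencies suffice.} The indicator of $E$ can be
written as $\vartheta+\dv b$ with $b$ bounded and periodic. Hence
$\tilde z-\vartheta\mathcal Ez=\mu\dv(b^\mu\mathcal Ez)-\mu b^\mu\cdot\nabla\mathcal Ez$,
where $b^\mu=b(\cdot/\mu)$. If $\mathcal F$ is the Fourier transform and
$k_0\ge1$, Plancherel's theorem gives
\[
\|z\|\le C\|\mathcal F\tilde z\|_{L^2(|k|\le k_0)}
+C(k_0^{-1}+\mu k_0)\|z\|_{H^1}.
\]
By \eqref{gard} we can fix $k_0$ so that, for small $\mu$,
\begin{equation}\label{low}
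\|z\|_{H^1}\le C\|\mathcal F\tilde z\|_{L^2(|k|\le k_0)}+C\|z\|_* .
\end{equation}

\emph{Step 2: a scalar equation.} We use the following observation
repeatedly. If $m(X,k)$ is holomorphic in $k$ and bounded by $m_0$ on the
polydisc of radius $4k_0$, then
\begin{equation}\label{plan}
\Big\|\int f(X)m(X,k)e^{-ik\cdot X}dX\Big\|_{L^2(|k|\le2k_0)}\le Cm_0\|f\| ,
\end{equation}
and the transposed operator has the same bound. To see this, expand $m$ in
powers of $k$ and apply Plancherel's theorem to each term. Below,
$O_2(\cdot)$ denotes a bound in $L^2(|k|\le2k_0)$.

For $\zeta=k+i\eta=(\zeta',\zeta_{n+1})$ put
\begin{gather*}
p(\zeta)=\mu^{-2}\lambda(\mu\zeta')+\zeta_{n+1}^2,\\
w_{k,\eta}=e^{-ik\cdot X}\varphi(X'/\mu,\mu\zeta'),\qquad
W_{k,\eta}=\nabla w_{k,\eta}+\eta\,w_{k,\eta}.
\end{gather*}
On bounded sets of $\zeta$ we have $p=p_0+O(\mu)$,
$e^{ik\cdot X}w_{k,\eta}=1+O(\mu)$ and $e^{ik\cdot X}W_{k,\eta}=O(1)$, and
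these functions are holomorphic in $\zeta$. Lemma \ref{bloch} says that
\[
-\dv W_{k,\eta}-\eta\cdot W_{k,\eta}=p(\zeta)w_{k,\eta},\qquad
W_{k,\eta}\cdot\nu=0 .
\]
Let $w_k$ and $W_k$ be obtained by substituting $\eta=\nabla\Phi(X)$. Then
$W_k\cdot\nu=0$ still holds exactly. The relations
$W_k=\nabla w_k+w_k\nabla\Phi$ and
$-\dv W_k-\nabla\Phi\cdot W_k=p(k+i\nabla\Phi)w_k$ hold up to terms in
which a derivative falls on $\eta$, and these contain the factor
$\nabla^2\Phi=O(q_0)$. Integration by parts and \eqref{plan} give
\[
a(z,w_k)=\int z\,p(k+i\nabla\Phi)\,w_k+O_2(q_0\|z\|_{H^1}).
\]
The left side is $O_2(\|z\|_*)$. Indeed, by the transpose of \eqref{plan},
a superposition $\int b(k)w_k\,dk$, cut off between $B(0,\ell)$ and the
complement of $B(0,2\ell)$, has $H^1$ norm at most $C\|b\|_{L^2}$.

Now let $H=\nabla^2\Phi(0)$, and evaluate $p$ and $\nabla p$ at
$k+i\nabla\Phi(0)$. On the support of $z$,
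\[
p(k+i\nabla\Phi(X))=p+i\nabla p\cdot HX+O(q_0^{5/9}),
\]
since $q_0^{5/3}\ell^2+(q_0\ell)^2\le Cq_0^{5/9}$. The function
$\hat z(k)=\int zw_k$ satisfies
\[
\hat z=\mathcal F\tilde z+O_2(\mu\|z\|),\qquad
i\nabla_k\hat z=\int Xzw_k+O_2(\|z\|)=O_2(\ell\|z\|).
\]
Let $Z$ be the product of $\hat z$ with a fixed cutoff, equal to $1$ for
$|k|\le k_0$ and supported in $|k|<2k_0$. With $v=H\nabla p$ and
$Q=p-v\cdot\nabla_k$, we have shown that
\begin{equation}\label{QZ}
\|QZ\|\le C\|z\|_*+Cq_0^{5/9}\|z\|_{H^1},\qquad
\|Z\|+\ell^{-1}\|\nabla_kZ\|\le C\|z\| .
\end{equation}

\emph{Step 3: the commutator.} We have
$Q^*=\bar p+\bar v\cdot\nabla_k+\dv\bar v$. So $[Q^*,Q]$ is multiplication
by $2H\nabla p\cdot\overline{\nabla p}$, plus a first order operator with
coefficients $O(q_0^2)$. By \eqref{horm}, for $\mu$ small and
$|k|\le2k_0$,
\[
H\nabla p\cdot\overline{\nabla p}+Cq_0|p|^2\ge cq_0 .
\]
Since $\|QZ\|^2\ge([Q^*,Q]Z,Z)$ and $\|pZ\|\le\|QZ\|+Cq_0\ell\|z\|$, it
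follows that
\[
cq_0\|Z\|^2\le C\|QZ\|^2+C(q_0^2\ell+q_0^3\ell^2)\|z\|^2 .
\]
Together with \eqref{low} and \eqref{QZ}, this gives, for $\mu$ small,
\[
q_0^{1/2}\|z\|_{H^1}\le C\|z\|_*+Cq_0^{5/9}\|z\|_{H^1}.
\]
The last term is absorbed when $q_1$ is small.
\end{proof}

\begin{lemma}\label{bdry}{\rm(\textbf{Near the boundary})}
There is $C_0$ with the following property. For every $r\ge1$, if $\tau$
is large and $\mu$ is small, depending on $r$, then \eqref{carl} holds
whenever $X_0\in K$, $q(X_0)\ge1/r$ and $z$ is supported in $B(X_0,r)$.
\end{lemma}

\begin{proof}
Fix $r$, and take sequences $\tau\to\infty$, $\mu\to0$, $X_0$ and $z$ with
$\|q^{1/2}z\|=1$ and $\|z\|_*\le\delta$. It suffices to show that
$\delta\ge c$, with $c$ independent of $r$.

The points $X_0$ stay at bounded distance from the outer boundary, and we
move them to the origin. Along a subsequence $\tau\psi$ converges locally
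to an affine function $y$ with $c\le|\nabla y|\le C$. Moreover
$q\to q_\infty=(1+y)^{-3/2}$ and $\nabla\Phi\to\nabla\Phi_\infty$, where
\[
\Phi_\infty=h_\infty(y)+\sigma X_{n+1},\qquad
h_\infty(y)=\gamma y-(1+y)^{1/2},\qquad|\sigma|\le1 .
\]
By \eqref{gard} the functions $\mathcal Ez$, extended by zero outside the
domain, are bounded in $H^1$. A subsequence converges in $L^2$ to some
$z_\infty\in H^1_0(\{y>0\})$ with
$\vartheta\int q_\infty z_\infty^2=1$.

For $w\in C_c^\infty(\{y>0\})$ use the oscillating test function
$w+\mu\chi_j(X'/\mu)(\p_jw+w\p_j\Phi)$. Its $H^1$ norm is at most
$C\|w\|_{H^1}+o(1)$. The fields $1_E(e_j+\nabla\chi_j)$ are divergence free
and have mean $\vartheta Ae_j$. So an integration by parts allows us to
pass to the limit, and
\[
\Big|\int\mathbf A(\nabla z_\infty-z_\infty\nabla\Phi_\infty)\cdot
(\nabla w+w\nabla\Phi_\infty)\Big|\le C\delta\|w\|_{H^1}.
\]
After a linear change of variables of bounded distortion, $\mathbf A=I$ and
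$y$ is a Cartesian coordinate. Thus $\|Pz_\infty\|_{H^{-1}}\le C\delta$,
where $P=P_1+P_2$ with
\[
P_1=-\D-|\nabla\Phi_\infty|^2,\qquad
P_2=2\nabla\Phi_\infty\cdot\nabla+\D\Phi_\infty .
\]
For real $v\in H^2\cap H^1_0$ of the half space, integration by parts gives
\begin{align*}
\|Pv\|^2\ge2(P_1v,P_2v)
={}&\int4h_\infty''v_y^2+\big(4h_\infty''(h_\infty')^2-h_\infty''''\big)v^2\\
&+2\int_{y=0}h_\infty'v_y^2\ \ge\ \int q_\infty v^2 ,
\end{align*}
because $h_\infty'\ge3/2$ and $h_\infty''''\le4h_\infty''=q_\infty$. For a
large fixed $C_1$, solve $(P+C_1)z_1=Pz_\infty$ in $H^1_0$ by the
Lax--Milgram lemma. Then $\|z_1\|_{H^1}\le C\delta$, and $v=z_\infty-z_1$
belongs to $H^2\cap H^1_0$ with $Pv=C_1z_1$. Hence
$\|q_\infty^{1/2}z_\infty\|\le C\delta$, as required.
\end{proof}

\begin{prop}\label{global}
There are $\tau_0\ge1$ and $\mu_0,C_0>0$ such that \eqref{carl} holds for
$\tau_0\le\tau\le\mu_0/\e$ and all $z\in V$ supported in $K$.
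\end{prop}

\begin{proof}
For $r\ge1$ let $\ell=r+q^{-5/9}$. This function is Lipschitz uniformly in
$r$ and $\tau$, and $\ell^{-1}\le r^{-1/10}q^{1/2}$. Take a partition of
unity $\{\beta_j\}$ on $K$, with $\beta_j$ supported in $B(X_j,\ell(X_j))$,
$X_j\in K$, with bounded overlap and $|\nabla\beta_j|\le C/\ell$. If
$q(X_j)\le\min(q_1,r^{-9/5})$, Lemma \ref{int} applies to $\beta_jz$.
Otherwise Lemma \ref{bdry} applies, with a radius depending on $r$. In both
cases the constant in \eqref{carl} does not depend on $r$.

The difference $a(\beta_jz,w)-a(z,\beta_jw)$ is bounded by
$C\int|\nabla\beta_j|(|z|+|\nabla z|)(|w|+|\nabla w|)$, and
$\|\sum\beta_jw_j\|_{H^1}^2\le C\sum\|w_j\|^2_{H^1}$. Therefore
\[
\|q^{1/2}z\|^2\le C\sum_j\|\beta_jz\|_*^2
\le C\|z\|_*^2+Cr^{-1/5}\big(\|q^{1/2}z\|^2+\|q^{1/2}\nabla z\|^2\big).
\]
In view of \eqref{gard}, it remains to fix $r$ large, and then $\tau_0$ and
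$\mu_0$.
\end{proof}

\begin{coro}\label{lowpairs}
There are $B,c>0$ such that $(N,\,c\min(N^2,\e^{-2}))$ is $B$-admissible
for all $N\ge\tau_0$ and $\e\le\mu_0/\tau_0$.
\end{coro}

\begin{proof}
Let $\tau=\min(N,\mu_0/\e)$ and $\Lambda=(\tau/s_0)^2$. Let $v=u(t/2)$, let
$v_1$ be its spectral projection on $[0,\Lambda]$, and put
$U=\cosh(s\sqrt{L_\e})v_1$. Then $(L_\e-\p_s^2)U=0$. Let $\beta(x,s)$ be a
product of cutoffs, supported in $K$ and equal to $1$ when
$x\notin\omega_1$ and $|s|\le s_0/2$. For $z=e^\Phi\beta U$,
\[
a(z,w)=\int U\nabla\beta\cdot\nabla(e^\Phi w)-e^\Phi w\,\nabla U\cdot\nabla\beta .
\]
Since $q\ge1/\tau$ and $|\nabla_X\beta|\le C/\tau$, Proposition
\ref{global} gives, in the variables $(x,s)$,
\[
\|e^\Phi\beta U\|\le
C\big\|e^\Phi(|U|+|\nabla U|)\big\|_{L^2(\operatorname{supp}\nabla\beta)} .
\]
We have $\Phi\le M\tau$ everywhere, $\Phi\ge-\tau$ for $|s|\le1$, and
$\Phi\le-3\tau$ for $|s|\ge s_0/2$. Also $\|U(s)\|\ge\|v_1\|$, and the
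$H^1$ norm of $U$ on $|s|\le s_0$ is at most $C\tau e^\tau\|v_1\|$. So the
contribution of $|s|\ge s_0/2$ is absorbed, after increasing $\tau_0$. By
Caccioppoli's inequality,
\[
\|v_1\|\le e^{C\tau}\sup_{|s|\le2s_0}\|U(s)\|_{L^2(\omega_\e)} .
\]
Summing the power series with Lemma \ref{time}, and using the spectral
theorem, we find
\begin{align*}
\|\cosh(s\sqrt{L_\e})v\|_{L^2(\omega_\e)}&\le4e^{(1+8s^2)/t}O(t)^\theta,\\
\|\cosh(s\sqrt{L_\e})(v-v_1)\|&\le e^{s^2/t-t\Lambda/4}.
\end{align*}
Since $\|u(t)\|\le\|v_1\|+e^{-t\Lambda}$, the corollary follows.
\end{proof}

We can now state the outcome of this section.

\begin{theorem}\label{alln}{\rm(\textbf{Exponentially accurate control in every dimension})}
Let $n\ge2$. There are $C,c,\e_0>0$ such that for $0<T\le1$,
$0<\e\le\e_0$ and $y^0\in L^2(D_\e)$, some control in \eqref{heat}
satisfies
\[
\|f\|_{L^2(\omega_\e\times(0,T))}\le e^{C/T}\|y^0\|,\qquad
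\|y(T)\|\le e^{C/T-cT/\e^2}\|y^0\| .
\]
\end{theorem}

\begin{proof}
In Proposition \ref{iter} take $N_0=C_1/T$, and let $\kappa_1=T/C_1$. For
the pairs of Corollary \ref{lowpairs},
\begin{equation}\label{lowsum}
\sum_{j\ge0}\frac1{N_j}+\sum_{\e^2N_j\le\kappa_1}\frac{N_j}{\Lambda_j}
\le C\Big(\frac1{N_0}+\kappa_1\Big)=\frac{2CT}{C_1}.
\end{equation}
So for $C_1$ large, \eqref{budget} holds with the largest $J$ such that
$\e^2N_J\le\kappa_1$, and then $N_J\ge\kappa_1/(2\e^2)$. This proves the
required form of \eqref{obs}. If there is no such $J$, then
$T/\e^2\le C_1^2/T$, and $f=0$ will do.
\end{proof}

\section{High frequencies for planar systems}\label{s6}

Now $n=2$. We dilate by $R=1/\e$, which is assumed large, so that the cells
have size one. Let $G=RD_\e$ and $\Gamma_0=R\,\p D$. Let $d_0$ and $d$ be
the distances to $\Gamma_0$ and to $\p G$. Let $W$ be the part of $G$
covered by the cells that meet $R\omega_0$; thus $W\subset R\omega_1$. The
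components of $\p G$ are uniformly smooth and uniformly separated. Hence
trace, Sobolev and elliptic estimates at unit scale hold with constants
independent of $R$.

We first construct a subharmonic weight of size $R^2$ whose gradient does
not vanish. Its unavoidable saddles are placed on convex creases.

\begin{lemma}\label{weight}{\rm(\textbf{The weight})}
There is a Lipschitz function $g$ on $\overline G$, with $|g|\le CR^2$ and
$|\nabla g|\le CR$, that has the following properties.
\begin{enumerate}
\item[(a)] For every Lipschitz function $v\ge0$,
\[
-\int_G\nabla g\cdot\nabla v\ge\int_G(1-C1_W)v+cR\int_{\Gamma_0}v .
\]
\item[(b)] There is a set $\mathcal Z$, consisting of at most two points on
the boundary of each hole, such that
$|\nabla g|\ge c(1+R\min\{1,\dist(\cdot,\mathcal Z)\})$ almost everywhere
in $G\setminus W$.
\item[(c)] There is a constant $d_1$ such that, in each cell contained in
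$\{d_0\ge d_1\}$, the oscillation of $g-R\phi_e$ is at most $C$ for some
$e\in\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally $g$ will be the maximum of finitely many smooth functions. The
inequalities $\D g\ge1$ and $\p_\nu g\le0$, in their weak form, are
preserved under taking maxima, as one sees by smoothing the convex
function $\max$. So it suffices to check them for the smooth pieces.

\emph{Step 1: the periodic region.} Let $\Psi=e^{\gamma\psi}-1$, with
$\gamma$ so large that $A:\nabla^2\Psi\ge3$ outside $\omega_0$. On the
perforated cells put
\[
g_0(y)=R^2\Psi(y/R)+R\chi_j(y)(\p_j\Psi)(y/R)+\chi_{jl}(y)(\p_{jl}\Psi)(y/R).
\]
Replacing $R^2\Psi(y/R)$ in a cell by its Taylor polynomial of degree two,
we get from Lemma \ref{bloch} that $\D g_0=A:\nabla^2\Psi+O(1/R)$ and
$\p_\nu g_0=O(1/R)$. Moreover $\nabla(g_0-R\phi_e)$ is bounded in $C^1$ in
the cell, where $e$ is a value of $\nabla\Psi$. Outside $W$ we have
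$c\le|e|\le C$, so the conclusions of Lemma \ref{tips} hold uniformly, by
compactness.

Near a hole outside $W$ use the coordinates $(\xi,d)$, where $\xi$ is the
arclength of the nearest boundary point. At a critical point of $\phi_e$,
its Hessian in these coordinates is $\operatorname{diag}(\alpha,-\alpha)$
with $|\alpha|\ge c$, by the Neumann condition and harmonicity. Within
distance $O(1/R)$ there is a critical point of the restriction of $g_0$ to
the boundary. We put it in $\mathcal Z$ and take it as $\xi=0$. If
$\delta>0$ is a small fixed number, then for $|\xi|,d\le\delta$,
\begin{equation}\label{saddle}
|\p_\xi g_0-R\alpha\xi|+|\p_dg_0+R\alpha d|
\le\tfrac12R|\alpha|(|\xi|+d)+C/R .
\end{equation}

Let $\beta$ be a cutoff equal to $1$ on $[-\delta,\delta]$ and supported in
$(-2\delta,2\delta)$, and let $b>0$ be small. Define $g_1$ by adding to
$g_0$ the function $b\,d\,\beta(d)$ at every hole, and the function
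$3b|\xi|\beta(\xi)\beta(d)$ at every point of $\mathcal Z$ where
$\alpha>0$. The smooth pieces of these terms are $O(b)$ in $C^2$. So we can
fix $b$ such that $\D g_1\ge1-C1_W$ and $\p_\nu g_1=-b+O(1/R)\le0$.

For $|\xi|,d\le\delta$, \eqref{saddle} gives
\[
|\p_\xi g_1|+|\p_dg_1|\ge\tfrac12b+\tfrac12R|\alpha|(|\xi|+d).
\]
Indeed, if $\alpha<0$ the added constant $b$ has the sign of $-R\alpha d$.
If $\alpha>0$ the term $3b\operatorname{sign}\xi$ has the sign of
$R\alpha\xi$, and it outweighs the possible loss of $b$ in $\p_dg_1$.
Elsewhere outside $W$ we have $|\nabla g_1|\ge cR$.

\emph{Step 2: a strip along $\Gamma_0$.} The function $g_1$ is defined on
$\{d_0\ge2\}$, and $cRd_0-CR\le g_1\le CRd_0$ there. Subtract a fixed
multiple of $R$, and then choose a constant $d_1$, so that
\[
g_1\le-R\ \text{ for }2\le d_0\le3,\qquad g_1\ge R\ \text{ for }d_0\ge d_1 .
\]
Fix $r<1$ such that $d$ is uniformly smooth on $\{d\le10r\}$. Let $\{y_i\}$
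be a maximal $r/2$-separated subset of $G'=\{d\ge5r\}$. Call two of these
points adjacent if their distance is at most $3r/2$. Let $n_i$ be the graph
distance from $y_i$ to the set of those $y_j$ with $d_0(y_j)\ge d_1+2$. Then
$n_i\le n_*$ for a constant $n_*$. Indeed, any point of $G'$ is joined to
$\{d_0\ge d_1+3\}$ by a path of bounded length in $G'$, which follows the
inner normal of $\Gamma_0$ and goes around the holes it meets.

Put $p(y)=\min\{2,(3r/|y|-1)_+\}$ and
\[
g_2(y)=\max\Big\{\max_i11^{-n_i}p(y-y_i),\ \
11^{-n_*}e^{\gamma_1(\min\{d(y),6r\}-6r)}\Big\},
\]
where $\gamma_1$ is so large that $\D e^{\gamma_1d}\ge c$ on $\{d\le6r\}$.
Consider a point with $d_0<d_1+1$. The last entry can realize the maximum
only if $d<5r$, since on $G'$ the first is at least $2\cdot11^{-n_*}$. The
entry with index $i$ can realize it only if $r<|y-y_i|<3r$. In fact, if
$|y-y_i|\le r$, then $n_i\ge1$, and an adjacent $y_j$ with $n_j=n_i-1$ has
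$11p(y-y_j)\ge11/5>2$. Thus in $\{d_0<d_1+1\}$ the function $g_2$ is locally
a maximum of smooth functions whose Laplacians and gradients are at least
$c$ in size, the Laplacians being positive. Near $\p G$ it equals the last
entry, so $\p_\nu g_2\le-c$. Also $0<g_2\le2$.

Finally let $g=Rg_2/3$ for $d_0<3$, $g=\max\{g_1,Rg_2/3\}$ for
$2<d_0<d_1+1$, and $g=g_1$ for $d_0>d_1$. These definitions agree on the
overlaps, and (a)--(c) follow.
\end{proof}

For $\kappa\ge1/R$ and $u\in H^1(G)$ put $z=e^{\kappa g}u$ and
\[
\|u\|_\kappa^2=\int_G|\nabla z|^2+\kappa^2\big(|\nabla g|^2+R^21_W\big)z^2 .
\]
Expanding $|\nabla z-\kappa z\nabla g|^2$ and using (a) with $v=z^2$, we
obtain
\begin{equation}\label{hardy}
\|u\|_\kappa^2\le\int_Ge^{2\kappa g}|\nabla u|^2+C\kappa^2R^2\int_Wz^2 .
\end{equation}
By (b),
\begin{equation}\label{gain1}
\|z\|\le C\kappa^{-1}\|u\|_\kappa .
\end{equation}
If $\kappa\ge\kappa_1>0$, there is a further gain. Outside the discs of
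radius $R^{-1/2}$ about $\mathcal Z$ we have
$|\nabla g|^2+R^21_W\ge cR$. On these discs the integral of $z^2$ is at most
$CR^{-1/2}\|z\|^2_{H^1}$, by the embedding $H^1\subset L^4$ on the collars.
Hence $\|z\|\le C(\kappa_1)R^{-1/4}\|u\|_\kappa$, and Ladyzhenskaya's
inequality on each collar gives
\begin{equation}\label{gain2}
\|z\|^2+\sum_\Gamma\|z\|^2_{L^4(\mathcal C_\Gamma)}
\le C\|z\|\,\|z\|_{H^1}\le C(\kappa_1)R^{-1/4}\|u\|_\kappa^2 .
\end{equation}

It remains to bound $e^{\kappa g}\nabla u$ in terms of $e^{\kappa g}\D u$.
We use the weighted inequality for $\bar\p$, with its boundary term. Let
$\mathsf k=-\p_{\mathbf t}\arg\mathbf t$ be the curvature of $\p G$. It is
bounded, and its integral around each hole is $2\pi$.

\begin{lemma}\label{dbar}
Let $F\in C^\infty(\overline G)$, with $F\mathbf t$ real on the boundaries
of the holes and imaginary on $\Gamma_0$. Let $\phi$ be Lipschitz, let
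$\sigma$ be smooth, and put $\rho=e^{\phi+\sigma}|F|$. Then
\begin{equation}\label{boch}
\int_G|\nabla\rho|^2-\nabla\phi\cdot\nabla(\rho^2)+\rho^2\D\sigma
\le4\int_Ge^{2\phi+2\sigma}|\bar\p F|^2
+\int_{\p G}(\mathsf k+\p_\nu\sigma)\rho^2 .
\end{equation}
Near some of the curves $\Gamma$ we may instead have
$\sigma=-\log|\Theta|$, where $\Theta$ is holomorphic and has no zeros off
$\Gamma$, and $F/\Theta$ is smooth up to $\Gamma$ and real on it. Then
\eqref{boch} holds with these curves omitted from the boundary integral.
\end{lemma}

\begin{proof}
Let $J$ be the rotation by $\pi/2$, and let
\[
\mathbf m=e^{2\sigma}\big(|F|^2\nabla\sigma-J\operatorname{Im}(\bar F\nabla F)\big)
=e^{2\sigma}|F|^2(\nabla\sigma-J\nabla\arg F).
\]
Where $F\ne0$, the vector
$\mathbf e=e^{\phi+\sigma}(\nabla|F|+|F|J\nabla\arg F)$ has length
$2e^{\phi+\sigma}|\bar\p F|$, and
$\rho(\nabla\sigma-J\nabla\arg F)=\nabla\rho-\rho\nabla\phi-\mathbf e$.
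Since $J\nabla\arg F$ is divergence free,
\begin{align*}
\dv(e^{2\phi}\mathbf m)
&=\rho^2\D\sigma+2\nabla\rho\cdot(\nabla\rho-\rho\nabla\phi-\mathbf e)\\
&\ge\rho^2\D\sigma+|\nabla\rho|^2-\nabla\phi\cdot\nabla(\rho^2)-|\mathbf e|^2 .
\end{align*}
Almost everywhere on $\{F=0\}$ all these terms vanish. On $\p G$ the
function $\arg F+\arg\mathbf t$ is locally constant where $F\neq0$, so
$e^{2\phi}\mathbf m\cdot\nu=(\p_\nu\sigma+\mathsf k)\rho^2$. The divergence
theorem gives \eqref{boch}.

In the second situation put $F_1=F/\Theta$. Near $\Gamma$ we have
$\rho=e^\phi|F_1|$, and the Cauchy--Riemann equations for $\Theta$ give
$\mathbf m=-J\operatorname{Im}(\bar F_1\nabla F_1)$. This field is smooth up
to $\Gamma$ and tangent to it, so the same proof applies.
\end{proof}

In the next two propositions $u\in C^\infty(\overline G)$ is real, $u=0$ on
$\Gamma_0$, and $\p_\nu u=0$ on the holes. By \eqref{cr},
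$F=\p_1u-i\p_2u$ satisfies the hypotheses of Lemma \ref{dbar}.

\begin{prop}\label{large}{\rm(\textbf{Large convexity})}
There is $\kappa_0$ such that for $\kappa\ge\kappa_0$,
\[
\|u\|_\kappa\le C\kappa^{-3/2}\|\D u\|_\kappa+e^{C\kappa R^2}\|u\|_{H^1(W)} .
\]
\end{prop}

\begin{proof}
Use \eqref{boch} with $\phi=\kappa g$ and $\sigma=0$. The trace inequality
bounds $\int_{\p G}|\mathsf k|\rho^2$ by $\|\nabla\rho\|^2+C\|\rho\|^2$. So
by (a), for $\kappa$ large,
\[
\frac\kappa2\int_Ge^{2\kappa g}|\nabla u|^2
\le\int_Ge^{2\kappa g}|\D u|^2+C\kappa\int_We^{2\kappa g}|\nabla u|^2 .
\]
Now apply \eqref{hardy} to $u$ and \eqref{gain1} to $\D u$.
\end{proof}

\begin{prop}\label{small}{\rm(\textbf{Arbitrarily small convexity})}
Let $0<\kappa_1<\kappa_2$. If $R$ is large enough, depending on $\kappa_1$
and $\kappa_2$, then for $\kappa_1\le\kappa\le\kappa_2$,
\[
\|u\|_\kappa\le R^{-1/9}\|\D u\|_\kappa+e^{C\kappa R^2}\|u\|_{H^1(W)},
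\]
with $C$ independent of $\kappa_1$ and $\kappa_2$.
\end{prop}

\begin{proof}
In this proof $C'$ may depend on $\kappa_1$ and $\kappa_2$, but not on $R$
or $u$. Call a hole \emph{regular} if it lies outside $W$ and its cell is
contained in $\{d_0\ge d_1\}$.

\emph{Step 1: a holomorphic correction.} Let $\Gamma$ bound a regular hole.
The function $\phi_e$ in (c) has zero normal derivative on $\Gamma$. So in
the collar it has a single-valued harmonic conjugate that vanishes on
$\Gamma$. We obtain a holomorphic function $\mathsf h$ in
$\mathcal C_\Gamma$, real on $\Gamma$, with
$|\operatorname{Re}\mathsf h-\kappa g|\le C'$. Write
\[
F=e^{-\mathsf h}\,w\,\frac{\mathsf z'}{i\mathsf z},
\]
and regard $w$ as a function of $z=\mathsf z(y)$. It is real on $|z|=1$. It
vanishes at a point $a$ of this circle, corresponding to a maximum of
$u|_\Gamma$.

Extend $w$ to $r_*^{-3}<|z|<r_*^3$ by $w(1/\bar z)=\overline{w(z)}$.
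Subtract the Cauchy transform of $\bar\p w$ over this annulus, symmetrize
under the reflection, and subtract the resulting real value at $a$. The
Cauchy transform maps $L^4$ of the annulus to $L^\infty$. So we get a
holomorphic function $w_0$, real on the circle, with
\[
w_0(a)=0,\qquad\sup|w-w_0|\le C\|\bar\p w\|_{L^4}
\le C'\|e^{\kappa g}\D u\|_{L^4(\mathcal C_\Gamma)} .
\]
Let $\beta$ be a cutoff equal to $1$ for $|z|\le r_*$ and to $0$ for
$|z|\ge r_*^2$. Define $\widetilde F$ by replacing $w$ with
$\beta w_0+(1-\beta)w$ at every regular hole. It is smooth, satisfies the
same boundary conditions as $F$, and is holomorphic where
$|\mathsf z|<r_*$ at these holes. By \eqref{gain2}, applied to $\D u$,
\begin{equation}\label{corr}
\int_Ge^{2\kappa g}\big(|\widetilde F-F|^2+|\bar\p\widetilde F|^2\big)
\le C'R^{-1/4}\|\D u\|_\kappa^2 .
\end{equation}

\emph{Step 2: cancelling the curvature.} Unless it vanishes identically,
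$w_0$ has an even number of zeros on the circle, counted with multiplicity.
So there is a point $b$ of the circle, possibly equal to $a$, such that
$w_0/((z-a)(z-b))$ is holomorphic. Put
\[
\Theta=\frac{(\mathsf z-a)(\mathsf z-b)}{\mathsf z\sqrt{ab}}\cdot
\frac{\mathsf z'}{i\mathsf z},\qquad
\sigma=-\beta\log|\Theta|\quad\text{in }\mathcal C_\Gamma .
\]
The first factor of $\Theta$ is real on $\Gamma$. Hence
$\widetilde F/\Theta$ is smooth up to $\Gamma$ and real on it. The function
$\log|\Theta|$ is harmonic in the whole exterior of $\Gamma$ and bounded at
infinity, so its flux around the hole is zero. Therefore
\begin{equation}\label{mean}
\int_{\mathcal C_\Gamma}\D\sigma=0 .
\end{equation}
At each remaining hole let $\sigma$ be a fixed smooth function, supported
in the collar, with $\p_\nu\sigma=-\mathsf k$. Outside the collars put
$\sigma=0$. Uniformly in the points $a,b$, we have $|\D\sigma|\le C$ and
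$\sigma\ge-C$ in $G$. Also $\sigma\le C$ on $W$ and on the support of
$\bar\p\widetilde F$.

\emph{Step 3: spreading the remainder.} Let $m=1_{G\setminus W}\D\sigma$.
For $\ell\ge1$ solve
\[
\ell^{-2}\sigma_1-\D\sigma_1=m\ \text{ in }G,\qquad
\sigma_1=0\ \text{ on }\Gamma_0,\qquad\p_\nu\sigma_1=0\ \text{ on the holes}.
\]
We claim that
\begin{equation}\label{spread}
\|\sigma_1\|_{C^1(\overline G)}\le C\ell^{3/2}.
\end{equation}
If $v\in H^1(G)$ vanishes on $\Gamma_0$, then
\[
\Big|\int_{\mathcal C_\Gamma}mv\Big|\le C\|\nabla v\|_{L^2(B_\Gamma\cap G)},
\]
where $B_\Gamma$ is a disc of fixed radius about the hole. For a regular
hole this follows from \eqref{mean} and Poincar\'e's inequality. Any other
hole outside $W$ is at bounded distance from $\Gamma_0$, and we apply
Poincar\'e's inequality to $\mathcal Ev$, extended by zero across
$\Gamma_0$.

Fix $y_0\in G$, let $\zeta=e^{-|y-y_0|/(2\ell)}$, and put
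$I=\int\zeta^2(|\nabla\sigma_1|^2+\ell^{-2}\sigma_1^2)$. Testing the
equation with $v=\zeta^2\sigma_1$ gives
\[
\tfrac12I\le C\Big(\sum_\Gamma\sup_{B_\Gamma}\zeta^2\Big)^{1/2}I^{1/2}
\le C\ell I^{1/2}.
\]
Thus $\|\zeta\sigma_1\|\le C\ell^2$ and $\|\nabla(\zeta\sigma_1)\|\le C\ell$.
Ladyzhenskaya's inequality in $\R^2$, applied to
$\mathcal E(\zeta\sigma_1)$, yields $\|\zeta\sigma_1\|_{L^4}\le C\ell^{3/2}$.
By the maximum principle $|\D\sigma_1|\le2\sup|m|\le C$. Local elliptic
estimates near $y_0$ now prove \eqref{spread}.

Since $\D\sigma_1+m=\ell^{-2}\sigma_1$, we can fix $\ell=\ell(\kappa_1)$ so
that
\[
\D(\sigma+\sigma_1)\ge-\tfrac12\kappa_1-C1_W .
\]

\emph{Step 4: conclusion.} Apply Lemma \ref{dbar} to $\widetilde F$, with
$\phi=\kappa g+\sigma_1$ and the function $\sigma$ of Step 2. The holes
contribute no boundary term. Integrating the term with $\sigma_1$ by parts
and using (a), we obtain
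\[
\frac{\kappa_1}2\int_G\rho^2+(c\kappa_1R-C')\int_{\Gamma_0}\rho^2
\le C'\int_Ge^{2\kappa g}|\bar\p\widetilde F|^2
+C'\int_We^{2\kappa g}|\widetilde F|^2 .
\]
For $R$ large the second term on the left is nonnegative. Also
$e^{\kappa g}|\widetilde F|\le C'\rho$. By \eqref{corr},
\[
\int_Ge^{2\kappa g}|\nabla u|^2
\le C'R^{-1/4}\|\D u\|_\kappa^2+C'\int_We^{2\kappa g}|\nabla u|^2 .
\]
The proposition follows from \eqref{hardy}, the constants $C'$ being
absorbed for large $R$.
\end{proof}

Return to the variable $x=\e y$, so that $\D$ becomes $-\e^2L_\e$, and put
$N=\kappa R^2$. When $N\ge R$, the norm $\|\cdot\|_\kappa$ lies between
$e^{-CN}\|\cdot\|_{L^2(D_\e)}$ and $e^{CN}\|\cdot\|_{H^1(D_\e)}$, by
\eqref{gain1} and the bounds on $g$. Elements of
$\bigcap_k\operatorname{Dom}(L_\e^k)$ are smooth up to the boundary. So
Lemma \ref{crit} and the last two propositions give the following.

\begin{coro}\label{highpairs}
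Let $n=2$. There are $B,c>0$ with the following property. Given
$0<\kappa_1<\kappa_2$ with $\kappa_2\ge\kappa_0$, for all sufficiently small
$\e$ the pairs
\[
(\kappa\e^{-2},\ \e^{-2-1/9}),\quad\kappa_1\le\kappa\le\kappa_2,
\qquad\text{and}\qquad
(\kappa\e^{-2},\ c\kappa^{3/2}\e^{-2}),\quad\kappa\ge\kappa_2,
\]
are $B$-admissible.
\end{coro}

\section{Uniform null controllability and the homogenized control}\label{s7}

The three ranges of frequencies can now be put together.

\begin{theorem}\label{main}{\rm(\textbf{Uniform null controllability})}
Let $n=2$, and let $D$, $S$ and $\omega$ be as in \S\ref{s2}. There is
$C=C(D,S,\omega)$ such that for every $T\in(0,1]$ there is $\e_T>0$ with
\[
\|e^{-TL_\e}u_0\|_{L^2(D_\e)}\le
e^{C/T}\,\|e^{-tL_\e}u_0\|_{L^2(\omega_\e\times(0,T))}
\]
for all $0<\e\le\e_T$ and $u_0\in L^2(D_\e)$. Consequently, for every
$y^0\in L^2(D_\e)$ there is a control in \eqref{heat} with $y(T)=0$ and
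\[
\|f\|_{L^2(\omega_\e\times(0,T))}\le e^{C/T}\|y^0\|_{L^2(D_\e)} .
\]
\end{theorem}

\begin{proof}
Take one $B$ for Corollaries \ref{lowpairs} and \ref{highpairs}. Let
$N_0=C_1/T$, $\kappa_1=T/C_1$ and $\kappa_2=(C_1/T)^2$, with $C_1$ large. For
$\e^2N_j\le\kappa_1$ choose $\Lambda_j$ by Corollary \ref{lowpairs}. For the
other $j$ choose it by Corollary \ref{highpairs}, with $\kappa=\e^2N_j$. The
sequence $N_j$ is geometric, so
\begin{align*}
\sum_{\kappa_1<\e^2N_j\le\kappa_2}\frac{N_j}{\Lambda_j}&\le C\kappa_2\e^{1/9},\\
\sum_{\e^2N_j>\kappa_2}\frac{N_j}{\Lambda_j}&\le C\kappa_2^{-1/2}=\frac{CT}{C_1}.
\end{align*}
Add \eqref{lowsum}. If we fix $C_1$ large, independently of $T$, and then
take $\e$ small, \eqref{budget} holds for every $J$. Let $J\to\infty$ in
Proposition \ref{iter}.
\end{proof}

For $T>1$ one controls on $(0,1)$ and then sets $f=0$. The homogenized
control system is
\begin{equation}\label{hom}
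\p_ty-\dv(A\nabla y)=f1_\omega\ \text{ in }D\times(0,T),\qquad
y|_{\p D}=0,\qquad y(0)=y^0 .
\end{equation}

\begin{theorem}\label{limit}{\rm(\textbf{Homogenized control})}
Let $n=2$ and $T>0$. Let $y^0_\e\in L^2(D_\e)$ satisfy
$\tilde y^0_\e\rightharpoonup\vartheta y^0$ in $L^2(D)$. Let $f_\e$ and $f$
be the null controls of least $L^2$ norm for \eqref{heat} with datum
$y^0_\e$ and for \eqref{hom} with datum $y^0$. Then
\[
\|f_\e-f\|_{L^2(\omega_\e\times(0,T))}\to0\qquad\text{as }\e\to0 .
\]
\end{theorem}

\begin{proof}
Call $v(t)=e^{-(T-t)L_\e}v_T$, with $v_T\in L^2(D_\e)$, an adjoint solution.
A function $f_\e$ is a null control if and only if
\begin{equation}\label{dual}
\int_0^T\!\!\int_{\omega_\e}f_\e v=-\int_{D_\e}y^0_\e\,v(0)
\end{equation}
for all adjoint solutions. It has least norm if and only if, in addition,
it lies in the closure of their restrictions to $\omega_\e\times(0,T)$. The
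same is true for \eqref{hom}.

By Theorem \ref{main} the $f_\e$ are bounded. Choose adjoint solutions
$v_\e$ with $\|v_\e-f_\e\|_{L^2(\omega_\e\times(0,T))}\le\e$. Theorem
\ref{main} also shows that $\limsup_{\e\to0}\|v_\e(t)\|<\infty$ for each
$t<T$. By \eqref{semi} and a diagonal argument, along a subsequence
$\|v_\e(t)-v_0(t)\|_{L^2(D_\e)}\to0$ for all $t<T$, where $v_0$ solves
$\p_tv_0=L_0v_0$ on $(-\infty,T)$. Hence
$\tilde f_\e\rightharpoonup\vartheta f_0$, where $f_0$ is the restriction of
$v_0$ to $\omega\times(0,T)$.

Passing to the limit in \eqref{dual}, with $v_T\in L^2(D)$ fixed, shows that
$f_0$ is a null control for \eqref{hom}. The shifts $v_0(\cdot-\delta)$ are
adjoint solutions for \eqref{hom}, and they converge to $f_0$ in
$L^2(\omega\times(0,T))$ as $\delta\downarrow0$. So $f_0=f$, and
$\|f\|^2_{L^2(\omega\times(0,T))}=-\int_Dy^0v_0(0)$. Finally, by
\eqref{dual},
\[
\|f_\e\|^2_{L^2(\omega_\e\times(0,T))}=-\int_{D_\e}y^0_\e v_\e(0)+O(\e)
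\longrightarrow\vartheta\|f\|^2_{L^2(\omega\times(0,T))} .
\]
Together with the weak convergence, this proves the assertion along the
subsequence. The limit is unique, so the whole family converges.
\end{proof}

\begin{remark}
The constant $C$ in Theorem \ref{main} does not depend on $T$, so the cost
has the same form $e^{C/T}$ as for the heat equation in a fixed domain. The
threshold $\e_T$ does depend on $T$, through Proposition \ref{small}.
\end{remark}

\begin{remark}
The dimension enters through Lemma \ref{tips} and \S\ref{s6} only. To extend
Theorem \ref{main} to a given cell in $\R^n$, $n\ge3$, it would suffice to
find admissible pairs for $N\ge\kappa_1\e^{-2}$ satisfying \eqref{budget}.
We do not know for which cells this is possible.
\end{remark}

\end{document}
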